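# Minkowski content of the multiple points on boundaries of Brownian loop-soup clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Li and Qian computed the Hausdorff dimensions of the simple and double points on the boundaries of planar Brownian loop-soup clusters. We prove that these points have Minkowski content in these dimensions. We also prove that every single contact is non-degenerate. For example, each Brownian loop that touches a cluster boundary does so in a set of positive and finite Minkowski content, and the content converges almost surely at a polynomial rate. The proof rests on the compactness of a positive transfer semigroup.

## 1. Introduction

Let $\Gamma$ be a Brownian loop soup of intensity $c\in(0,1]$ in the unit disc $\mathbb D$. This is a Poisson process of intensity $\frac c2\mu^{\rm loop}$ [LW], so that $c=1$ is critical [SW]. Two loops are in the same *cluster* if a finite chain of intersecting loops joins them.

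A *boundary* is the boundary $\ell$ of a component of the complement of the closure of a cluster. Boundaries are Jordan curves [SW; GLQ, §1.2]. A *portion* of $\ell$ is a non-degenerate closed arc of $\ell$, or $\ell$ itself. A *$k$-tuple point* is a point visited at least $k$ times in total by the loops. Qian's generalized disconnection exponents [Q] are
$$\xi_c(n)=\tfrac1{48}\Big(\big(\sqrt{24n+1-c}-\sqrt{1-c}\big)^2-4(1-c)\Big).$$

### Previous results

**Theorem A** (Gao–Li–Qian [GLQ, Theorem 1.1]). *Almost surely, for $k=1,2$, the $k$-tuple points on any portion of any boundary have Hausdorff dimension $2-\xi_c(2k)$. No boundary contains a triple point.*

Gao, Li, Liu and Qian [GLLQ] later showed that for $c=1$ no boundary contains a double point. To my knowledge these are the best results on the size of these sets. They leave two questions open.

* Does the Minkowski content exist? This is left for future work in [GLQ, §1.3]. The analogous result is known for SLE [LR] and for Brownian cut points [HLLS].
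* How large is the contact set of an individual loop? Theorem A concerns the union over infinitely many loops. It does not exclude that some loop touches $\ell$ in a single point.

We answer both.

### New results

Fix $k=1$ and $c\in(0,1]$, or $k=2$ and $c\in(0,1)$. These are all the cases in which boundaries contain $k$-tuple points. Put
$$\xi=\xi_c(2k),\qquad d=2-\xi>0 .$$
For compact $E\subset\mathbb C$ let
$$M^E_\varepsilon(dz)=\varepsilon^{-\xi}\,\mathbf 1\{\operatorname{dist}(z,E)<\varepsilon\}\,dz .$$
If $M^E_\varepsilon$ converges weakly to a finite measure as $\varepsilon\to0$, the limit is the *content measure* of $E$. Its total mass $\operatorname{Cont}(E)$ is the $d$-dimensional Minkowski content of $E$.

The $k$-tuple points are dense in $\ell$, so they must be localized in time. A *window* is a $k$-tuple $I=(I_1,\dots,I_k)$ of pairwise disjoint sets, each a finite union of closed arcs in the time circles of the loops. Points and whole circles count as arcs. Writing $\operatorname{tr}$ for the trace in the plane, set
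$$E(\ell_0,I)=\ell_0\cap\operatorname{tr}(I_1)\cap\dots\cap\operatorname{tr}(I_k).$$
The set of $k$-tuple points on $\ell_0$ is a countable union of such compact sets.

**Theorem 1.** *There is $v=v(c,k)>0$ such that, almost surely, every boundary $\ell$ carries a $\sigma$-finite measure $\mathfrak m$ with the following properties, simultaneously for all portions $\ell_0$ and windows $I$. Write $E=E(\ell_0,I)$.*

*(a) The set $E$ has content measure $\mathfrak m|_E$. In particular $\operatorname{Cont}(E)=\mathfrak m(E)<\infty$.*

*(b) Suppose some point of the relative interior of $\ell_0$ is visited at an interior time of each $I_i$. Then $\operatorname{Cont}(E)>0$, and $E$ has Hausdorff and box dimension $d$.*

*(c) If $\ell_0=\ell$ and each $I_i$ consists of whole loops, then*
$$\operatorname{Area}\{z:\operatorname{dist}(z,E)<\varepsilon\}=\operatorname{Cont}(E)\,\varepsilon^{\xi}+O(\varepsilon^{\xi+v}),$$
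*with a random implied constant.*

*(d) The measure $\mathfrak m$ vanishes on every set of Hausdorff dimension less than $d$.*

**Corollary.** *Almost surely, whenever a loop $\gamma$ meets a boundary $\ell$, the set $\gamma\cap\ell$ is perfect and has positive finite Minkowski content in dimension $2-\xi_c(2)$. For $c<1$, the same holds in dimension $2-\xi_c(4)$ for every non-empty set $\gamma\cap\gamma'\cap\ell$ with $\gamma\ne\gamma'$.*

### Method

We explore the soup towards a point and kill the exploration when the point becomes disconnected. A topological argument shows that the outside communicates with the inside through finitely many states. This makes the associated positive semigroup compact. An estimate of [GLQ] makes it bounded, and a theorem of Lotz [Lo] then gives exponential convergence.

This replaces the coupling arguments of [LSW, GPS, HLLS]. The $L^2$ scheme that turns convergence into content is the one used in [GPS, LR, HLLS]. Part (b) uses a surgery on paths and a resampling argument related in spirit to [GLLQ]. Theorem A is an input to the proof.

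## 2. Inputs

Let $\mu^D_{p,q}$ be the measure on Brownian paths from $p$ to $q$ in $D$, with total mass the Green's function $G_D(p,q)$. A *bridge* is a sample of its normalization. We use the standard first-entrance and last-exit decompositions [La, Chapter 5], the Mecke formula for Poisson processes, and the following identities for a path with a marked time:
$$\mu^D_{p,q}(d\gamma)\,dt=\int_D\mu^D_{p,z}\oplus\mu^D_{z,q}\,dz,\qquad \mu_D^{\rm loop}(d\gamma)\,dt=\int_D\mu^D_{z,z}\,dz. \tag{1}$$
A *circuit* around a point is a Jordan curve surrounding it.

Besides Theorem A, we use two results of [GLQ].

**Theorem B** ([GLQ, Theorem 3.8]). *Let $A$ be a round annulus with ratio of radii $e^\lambda$, $\lambda\ge2$. Let $\Lambda_A$ be the collection of outer boundaries of soup loops that are contained in $A$. Take $n$ independent Brownian excursions across $A$, independent of the soup. The probability that they, together with the clusters of $\Lambda_A$ they meet, do not disconnect the two boundary circles is at most $C\lambda^ne^{-\lambda\xi_c(n)}$.*

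The unnormalized measure on excursions across $A$ has mass proportional to $1/\lambda$. Under that measure the bound is therefore $Ce^{-\lambda\xi_c(n)}$.

**Lemma C** ([GLQ, Lemma 2.17]). *In a bounded domain, for each $\delta>0$, with positive probability all clusters have diameter at most $\delta$.*

**Lemma 2.** *Almost surely, the soup in a disc has the following properties.*

*(i) Any subcollection of its loops, together with finitely many other continua, has only finitely many clusters of diameter greater than any given $\delta>0$.*

*(ii) A loop that meets the closure of a cluster belongs to that cluster.*

*(iii) At Lebesgue-almost every time of every loop, the position is surrounded by circuits contained in arbitrarily small loops of the soup.*

*Proof.* (i) Consider the event that, for some $\delta'>0$, the loops of diameter less than $\delta'$ form only clusters of diameter at most $\delta$. This is a tail event for the loops ordered by size. It has positive probability by Lemma C, hence probability one. Only finitely many loops have diameter at least $\delta'$, and (i) follows.

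(ii) By the Mecke formula we may take the loop independent of the soup. Just after first hitting the closure of a cluster, it makes arbitrarily small circuits around the hitting point. These meet the cluster.

(iii) By scale invariance this holds almost surely at a fixed point. Apply the Mecke formula and Fubini's theorem. ∎

## 3. Coloured systems

### Definitions

A *family* $\mathcal C$ is a countable, uniformly bounded collection of planar continua, each with a colour in $\{0,\dots,k\}$. Members of non-zero colour are called *coloured*, and there must be finitely many of them. Paths are identified with their traces when used as members. Given $w\in\mathbb C$, define:

* $L_i(\mathcal C)$, the union of the members of colour $i$;
* $K(\mathcal C)$, the closure of the union of the clusters containing a coloured member;
* $O(\mathcal C)$, the component of $\mathbb C\setminus K(\mathcal C)$ containing $w$, which is empty if $w\in K(\mathcal C)$;
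* $E(\mathcal C)=\overline{O(\mathcal C)}\cap L_1(\mathcal C)\cap\dots\cap L_k(\mathcal C)$, a subset of $\partial O(\mathcal C)$.

These sets do not change when a member is subdivided into finitely many continua of the same colour. We code families as sequences of compact sets. The above objects are then Borel functions of the family.

A *system* in a disc $D$ consists of finitely many independent bridges in $D$, with prescribed endpoints and colours, and an independent loop soup in $D$ of colour $0$.

### Cutting at a disc

Write $aB$ for the concentric dilate of an open disc $B$. Suppose $\overline{2B}\subset D$ and $\overline B$ contains no endpoint.

Consider a maximal time interval during which a bridge, or a loop not contained in $2B$, stays in $2B$. If it meets $\overline B$ during that interval, call the subpath between the first and last such visits a *passage*. There are finitely many passages.

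Remove all passages and all loops contained in $2B$. What is left is the *remainder*. It lies outside $B$, and it covers everything in the system that lies outside $2B$. It comes with the list of endpoints and colours of the passages. Let $\mathcal F_B$ be generated by these data and the order of the remaining arcs along their paths.

**Markov property.** *Given $\mathcal F_B$, the removed part is a system in $2B$ with the listed endpoints and colours.*

Indeed, the first-entrance and last-exit decompositions factor the measure of each path, with one factor $\mu^{2B}_{p,q}$ for each passage, and the loops inside $2B$ are independent of the rest. See also [W].

We have $\mathcal F_B\subset\mathcal F_{\tilde B}$ if $\tilde B\subset B$ is concentric with $B$, or if $\overline{2\tilde B}\subset B$. In these cases, cutting at $B$ and then cutting the removed part at $\tilde B$ gives the same result, up to subdivision, as cutting at $\tilde B$ directly.

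### The arm estimate

Let $A=\{r\le|\zeta-z|\le R\}$. Let $K_A$ be the closure of the union of all continua in $A$ that meet a coloured member and are covered by finitely many members. Thus $K_A\subset K$. Let $\operatorname{Arm}(z;r,R)$ be the event that

* each of $L_1,\dots,L_k$ meets the inner circle, and
* some path in $A\setminus K_A$ joins the two circles.

This event belongs to $\mathcal F_B$ whenever $A\cap2B=\emptyset$.

For a finite list $b$ of colours and pairs of distinct endpoints on $\partial\mathbb D$, let $\omega_b$ be the corresponding system in $2\mathbb D$. Put $\rho=1/e$. For a bridge of $\omega_b$ from $p$ to $q$, let $a=1/G_{2\mathbb D}(p,q)$. Then $a\le C$, and the strong Markov property gives
$$\begin{aligned}&\mathbb P(\text{it hits }\overline{\rho\mathbb D})\le Ca,\\ &\mathbb P\big(\text{it hits }\overline{\rho\mathbb D}\text{ and contains a circuit around }0\text{ in }\{\tfrac34<|\zeta|<1\}\big)\ge a/C.\end{aligned}\tag{2}$$

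**Lemma 3.** *For $\omega_b$ we have $\mathbb P(\operatorname{Arm}(0;r,1))\le Cr^\xi$, uniformly in $b$ and $r\in(0,1)$.*

*Proof.* Assume $r<1/100$. On the arm event, no bridge contains a circuit around $0$ in the annulus. Such a circuit would meet a coloured path and so lie in $K_A$.

*Step 1.* Let $m_r<\infty$ be the supremum, over $|y|=r$ and $|y'|=2r$, of the $\mu^{2\mathbb D}_{y,y'}$-mass of paths containing no circuit around $0$ in $\{2r<|\zeta|<4r\}$.

Paths that stay in $4r\mathbb D$ have mass at most $C$. Brownian motion from $y$ leaves $4r\mathbb D$ without making such a circuit with probability at most some universal $\theta<1$. From the exit point, the paths to $y'$ avoiding $\overline{r\mathbb D}$ have mass at most $C$, and the other admissible paths have mass at most $m_r$. Hence $m_r\le C+\theta(C+m_r)$, so $m_r$ is bounded uniformly in $r$.

*Step 2.* Fix bridges $j_1,\dots,j_k$, one of each non-zero colour, and require them to hit $\overline{r\mathbb D}$. Cut each at its first and last visits to the circle of radius $2r$. Cut it also at the last visit to the circle of radius $1/2$ before the former time, and the first such visit after the latter time.

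The unnormalized path measure factors into five pieces. The first and last have bounded mass. The middle piece hits $\overline{r\mathbb D}$ and has no circuit, so it has bounded mass by Step 1. These bounds are uniform in the cut points. The other two pieces are excursions across $\{2r<|\zeta|<1/2\}$.

The $2k$ excursions and the clusters of outer boundaries attached to them lie in $K_A$. By Theorem B, the probability that these $k$ bridges and the soup behave as required is at most $Cr^\xi a_{j_1}\cdots a_{j_k}$.

*Step 3.* By (2), each other bridge $j$ independently avoids making a circuit with probability at most $1-a_j/C$. Put $s=\sum_ja_j$ and sum over $j_1,\dots,j_k$. We obtain the bound $Cr^\xi s^ke^{-s/C}\le C'r^\xi$. ∎

## 4. The transfer semigroup

### States

A *state* is a quadruple $x=(\mathcal A,b,w,S)$. Here $\mathcal A$ is a family in $\mathbb C\setminus\mathbb D$, $b$ is a list as above, $|w|>2$, and $S$ is a possibly empty open disc disjoint from $\overline{2\mathbb D}$. The disc $S$ will track the second point in a second moment.

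Two states are *equivalent* if they have the same $b$ and, for every family $\eta$ in $2\mathbb D$, the same values of
$$O(\mathcal A\cup\eta)\cap\mathbb D\qquad\text{and}\qquad\mathbf 1\{E(\mathcal A\cup\eta)\cap S\ne\emptyset\}.$$
They then also have the same set $E(\mathcal A\cup\eta)\cap\mathbb D$.

A state is *alive* if all the colours $1,\dots,k$ occur in $b$ and $0\in O(\mathcal A)$. Otherwise it is *dead*. This depends only on its class. For a dead state, $E(\mathcal A\cup\omega_b)\cap\mathbb D=\emptyset$.

Given $x$ and $t>0$, sample $\omega_b$, cut it at $e^{-t}\mathbb D$, add the remainder to $\mathcal A$, replace $b$ by the new list, and dilate by $e^t$. Call the resulting state $x_t$. Dead states stay dead. Equivalent states stay equivalent when the same $\omega_b$ is used.

If $t\ge1$ and $x_t$ is alive, a path from $0$ to $w$ shows that $\operatorname{Arm}(0;2e^{-t},1)$ holds for $\omega_b$. By Lemma 3,
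$$\sup_x\mathbb P_x(x_t\text{ is alive})\le Ce^{-\xi t}.\tag{3}$$

Let $\mathcal V$ be the space of bounded Borel functions on states that are constant on classes and vanish on dead states, with the supremum norm. Define
$$T_tf(x)=e^{\xi t}\,\mathbb E_xf(x_t).$$
By the Markov property and (3), $(T_t)_{t>0}$ is a uniformly bounded semigroup of positive operators on $\mathcal V$.

### Finitely many classes

Fix $b$, and let $\mathcal R$ be the remainder of $\omega_b$ at $\rho\mathbb D$, with its list of endpoints.

**Lemma 4.** *For almost every $\mathcal R$ the following hold.*

*(i) The families $\eta$ in $2\rho\mathbb D$ fall into finitely many types, not depending on $x$, such that for each state $x$ the set $O(\mathcal A\cup\mathcal R\cup\eta)\setminus\overline{2\mathbb D}$ depends on $\eta$ only through its type.*

*(ii) As $x$ ranges over all states with list $b$, the state $x_1$ ranges over finitely many classes.*

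*Proof.* We use the following criterion.

(∗) Two points $y,w$ outside a compact set $F$ lie in the same component of $\mathbb C\setminus F$ if and only if $\zeta\mapsto(\zeta-y)(\zeta-w)$ has a continuous square root on $F$.

This follows from the Borsuk–Eilenberg theorem [B, Chapter IV]. That theorem says that $C(F,\mathbb C^*)/\exp C(F,\mathbb C)$ is free abelian on the bounded components of $\mathbb C\setminus F$. The class of $\zeta-y$ is the generator for the component of $y$, and is trivial for the unbounded component.

*Splitting $K$.* Let $Q_1,\dots,Q_N$ be the clusters of $\mathcal R$ that have diameter greater than $1/10$ or contain a coloured member. By Lemma 2(i), $N<\infty$. Any other cluster of $\mathcal R$ lies in $\{|\zeta|\ge0.9\}$ if it meets $\mathcal A$, and in $\{|\zeta|\le0.84\}$ if it meets $\eta$.

For $J\subset\{1,\dots,N\}$, consider the clusters of $\mathcal A\cup\mathcal R$ that contain a coloured member or some $Q_j$ with $j\in J$. Let $F^{\rm out}_J$ be the closure of their union. Call $J$ *out-closed* if they contain no $Q_j$ with $j\notin J$. Define $F^{\rm in}_J$ and *in-closed* in the same way using $\mathcal R\cup\eta$.

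By the preceding distance bounds, a chain from $\mathcal A$ to $\eta$ must pass through some $Q_j$. So the indices of the $Q_j$ lying in coloured clusters of $\mathcal A\cup\mathcal R\cup\eta$ form the smallest set $J$ that is both out-closed and in-closed. For this $J$,
$$K(\mathcal A\cup\mathcal R\cup\eta)=F^{\rm out}_J\cup F^{\rm in}_J,\qquad F^{\rm out}_J\cap F^{\rm in}_J=Z_J:=\bigcup_{j\in J}\overline{Q_j}.$$
The set $Z_J$ has at most $N$ components. A continuous square root on the union is a pair of continuous square roots on the two pieces that agree on $Z_J$. For $|y|>2$, fix a continuous square root $s_y$ of $\zeta-y$ on $\overline{2\mathbb D}$, a set which contains $F_J^{\rm in}$.

*Proof of (i).* The type of $\eta$ records the in-closed sets $J$. For each of them, it also records the set $\Pi_J$ of restrictions to $Z_J$ of continuous maps $F^{\rm in}_J\to\{\pm1\}$. There are finitely many types.

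Let $|y|>2$. By (∗), $y\in O$ if and only if $y,w\notin F_J^{\rm out}$ and some continuous root $g$ of $(\zeta-y)(\zeta-w)$ on $F^{\rm out}_J$ satisfies $(g/s_ys_w)|_{Z_J}\in\Pi_J$. Both $J$ and this condition depend on $\eta$ only through its type.

*Proof of (ii).* For out-closed $J$, let $\Sigma_J$ be the set of functions $(g/s_w)|_{Z_J}$, where $g$ is a continuous root of $\zeta(\zeta-w)$ on $F_J^{\rm out}$. Put $\Sigma_J=\emptyset$ if $w\in F^{\rm out}_J$. The elements of $\Sigma_J$ are continuous roots of $\zeta$ on $Z_J$, so there are finitely many possibilities for $\Sigma_J$.

Let $|y|<\rho$. Since $F^{\rm out}_J\subset\{|\zeta|\ge\rho\}$, the principal root $\sqrt{1-y/\zeta}$ is continuous on it. By (∗), $y\in O$ if and only if $y\notin F^{\rm in}_J$ and some continuous root of $\zeta-y$ on $F_J^{\rm in}$ restricts on $Z_J$ to an element of $\sqrt{1-y/\zeta}\;\Sigma_J$. So $O\cap\rho\mathbb D$ depends on $x$ only through the out-closed sets and the $\Sigma_J$.

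Finally, by (i), $\mathbf 1\{E\cap S\ne\emptyset\}$ is a $\{0,1\}$-valued function of the type of $\eta$. There are finitely many such functions. ∎

### Uniformity in the endpoints

**Lemma 5.** *Let $g_n(x,\mathcal R)$ be uniformly bounded Borel functions. Suppose that for each $b$, almost surely, $g_n(x,\mathcal R)\to0$ uniformly over the states $x$ with list $b$. Put $\bar g_n(x)=\mathbb E_x|g_n(x,\mathcal R)|$. Then*
$$\sup_x\mathbb E_x[\bar g_n(x_1);\ x_1\text{ alive}]\to0 .$$

*Proof.* Let $\Psi_n(b)$ be the supremum of $\bar g_n$ over the states with list $b$. It is universally measurable, because its strict superlevel sets are projections of Borel sets. Dominated convergence along near-maximizing states gives $\Psi_n(b)\to0$ for each $b$.

Let $N$ be the number of bridges of $\omega_b$ that hit $\overline{\rho\mathbb D}$. Given which bridges do so, (2) shows that each of them independently contains a circuit around $0$ in $\{3/4<|\zeta|<1\}$ with probability bounded below. Since $2\rho<3/4$, there is $\theta<1$ with
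$$\mathbb P_x(N>N_0,\ x_1\text{ alive})\le\theta^{N_0}\quad\text{for all }x.$$

The list of $x_1$ is determined by the soup and by the middle parts of these $N$ bridges, between their first and last visits to $\overline{\rho\mathbb D}$. By the Harnack inequality, the conditional law of each middle part has a uniformly bounded density with respect to the finite measure $\iint_{|p|=|q|=\rho}\mu_{p,q}^{2\mathbb D}\,dp\,dq$.

Hence, on $\{N\le N_0\}$, the law of the list of $x_1$ is dominated by a finite measure $\pi_{N_0}$ that does not depend on $x$. The supremum in the lemma is at most $C\theta^{N_0}+\int\Psi_n\,d\pi_{N_0}$. Let $n\to\infty$ and then $N_0\to\infty$. ∎

### Convergence

**Proposition 6.** *There are an operator $P$ on $\mathcal V$ and $\beta\in(0,d)$ such that $\|T_t-P\|\le Ce^{-\beta t}$ for all $t>0$.*

*Proof.* Let $f_n\to0$ weakly in $\mathcal V$. Then $(f_n)$ is bounded and tends to $0$ pointwise. By Lemma 4(ii), the functions $g_n(x,\mathcal R)=f_n(x_1)$ satisfy the hypothesis of Lemma 5. Thus $\|T_2f_n\|\to0$.

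The space $\mathcal V$ is a closed unital algebra of bounded functions on the alive states. It is therefore isomorphic, as a Banach lattice, to $C(X)$ for a compact space $X$. By Grothendieck's theorem [DU, §VI.2], an operator on $C(X)$ that maps weakly null sequences to norm null sequences is weakly compact. So $T_2$ maps bounded sequences to sequences with weakly convergent subsequences, and maps those to norm convergent sequences. Hence $T_4=T_2^2$ is compact.

The rest is Lotz's theorem [Lo], which needs no continuity in $t$. We recall the argument. If the spectral radius of $T_4$ is less than $1$, take $P=0$. Otherwise, the eigenvalues of $T_4$ of modulus one are finite in number. They are semisimple because $T_4$ is power bounded. They are roots of unity because $T_4$ is positive and compact [S, §V.4]. So for some $\tau>0$, $T_{n\tau}$ converges exponentially fast to a positive finite-rank projection $P$, which commutes with every $T_t$.

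The range of a positive projection is a vector lattice in the induced order [S, §III.11]. It is thus $\mathbb R^j$ with its usual cone, for some $j$. On this range $T_\tau$ is the identity, so each $T_t$ has a positive inverse and permutes the coordinate rays. Consequently $T_t=(T_{t/j!})^{j!}$ is positive diagonal. Its positive and negative powers are bounded, so it is the identity.

Thus $T_tP=P$. For $t>n\tau$ we get $T_t-P=T_{t-n\tau}(T_{n\tau}-P)$, which gives the bound. We may decrease $\beta$ so that $\beta<d$. ∎

## 5. Existence of the content

Consider any system in $\mathbb D$ and a point $w$ that is not an endpoint. Let $W$ be $\mathbb D$ with $w$ and the endpoints removed. Write $O$ and $E$ for the sets of §3, and $M_\varepsilon=M^E_\varepsilon$.

Almost surely $E$ is a compact subset of $W$. Indeed $w\notin E$. A bridge makes arbitrarily small circuits around its endpoints. If an endpoint were in $E$, these circuits would lie in $K$ and separate it from $w$, a contradiction.

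**Proposition 7.** *Put $v=\beta/4$. Almost surely:*

*(i) $E$ has a content measure $M$, and $M_\varepsilon(\mathbb C)=M(\mathbb C)+O(\varepsilon^v)$;*

*(ii) $M$ vanishes on sets of Hausdorff dimension less than $d$, and in particular has no atoms;*

*(iii) every open $V$ with $M(V)=0$ satisfies $\dim_{\rm H}(E\cap V)\le d-v$.*

*Proof.* Fix a compact $H\subset W$ and $r_0>0$ with $\overline{B(z,2r_0)}\subset W$ for all $z\in H$. Constants may depend on $H$ and $r_0$. Let $\chi_\varepsilon(z)=\varepsilon^{-\xi}\mathbf 1\{\operatorname{dist}(z,E)<\varepsilon\}$.

If $\operatorname{dist}(z,E)<\varepsilon<r\le r_0$, then $\operatorname{Arm}(z;\varepsilon,r)$ holds. This event implies the same arm event for the part removed at $B(z,r)$. By Lemma 3,
$$\mathbb P(\operatorname{Arm}(z;\varepsilon,r)\mid\mathcal F_{B(z,r)})\le C(\varepsilon/r)^\xi.\tag{4}$$
In particular $\mathbb E\chi_\varepsilon(z)\le C$.

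Let $z,z'\in H$, $h=|z-z'|>0$, and $\varepsilon',\delta\in[\varepsilon/2,\varepsilon]$. We claim that
$$\mathbb E[\chi_\varepsilon(z)\chi_\delta(z')]\le Ch^{-\xi},\qquad \big|\mathbb E[(\chi_\varepsilon(z)-\chi_{\varepsilon'}(z))\chi_\delta(z')]\big|\le Ch^{-\xi}(\varepsilon/h)^\beta.\tag{5}$$
Put $r=\min(h,r_0)/4$, which is comparable to $h$. If $\varepsilon\ge r$, both left sides are at most $C\varepsilon^{-\xi}$, and (5) follows.

Suppose $\varepsilon<r$, and let $S=B(z',\delta)$. Cut at $B(z,r)$ and rescale to obtain a state $x$ that tracks $S$. Define $f\in\mathcal V$ by
$$f(\mathcal A,b,w,S)=\mathbb P\big(E(\mathcal A\cup\omega_b)\text{ meets both }\mathbb D\text{ and }S\big).$$
By the Markov property,
$$\mathbb E[\chi_\varepsilon(z)\chi_\delta(z')\mid\mathcal F_{B(z,r)}]=(r\delta)^{-\xi}\,T_{\log(r/\varepsilon)}f(x),\tag{6}$$
and likewise with $\varepsilon'$ in place of $\varepsilon$. Both products vanish outside the event
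$$\mathcal G=\operatorname{Arm}(z';\delta,r)\cap\operatorname{Arm}(z;2h,r_0),$$
where the second event is omitted if $2h\ge r_0$.

Both annuli avoid $B(z,2r)$, so $\mathcal G\in\mathcal F_{B(z,r)}$. The second annulus also avoids $B(z',2r)$. Applying (4) first at $z'$ and then at $z$ gives
$$\mathbb P(\mathcal G)\le C(\delta/r)^\xi h^\xi\le C\delta^\xi .$$
Integrate (6) over $\mathcal G$. Boundedness of $T_t$ gives the first bound in (5), and Proposition 6 gives the second.

Since $\xi+\beta<2$, (5) is integrable over $H\times H$. For continuous $\varphi\ge0$ supported in $H$ we obtain
$$\mathbb E[(M_\varepsilon(\varphi)-M_{\varepsilon'}(\varphi))^2]\le C_\varphi\varepsilon^\beta .$$
Summing over dyadic scales gives an $L^2$ limit $M(\varphi)$ with $\mathbb E[(M_\varepsilon(\varphi)-M(\varphi))^2]\le C_\varphi\varepsilon^\beta$.

Take $\varepsilon_n=n^{-4/\beta}$. By Chebyshev's inequality and Borel–Cantelli, $|M_{\varepsilon_n}(\varphi)-M(\varphi)|\le1/n$ for all large $n$. The quantity $\varepsilon^\xi M_\varepsilon(\varphi)$ is monotone in $\varepsilon$, and $\varepsilon_{n+1}/\varepsilon_n=1-O(1/n)$. Hence, almost surely,
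$$M_\varepsilon(\varphi)=M(\varphi)+O(\varepsilon^v).\tag{7}$$

Apply this to a countable dense set of non-negative $\varphi\in C_c(W)$. Choose it to contain, for each compact subset of each open $V\subset W$, a function supported in $V$ and equal to $1$ near that compact set. Since $E$ is compact in $W$, this proves (i).

If $M(V)=0$, (7) shows that the $\varepsilon$-neighbourhood of any compact subset of $E\cap V$ has area $O(\varepsilon^{\xi+v})$. This proves (iii).

The first bound in (5) and Fatou's lemma show that $M$ has finite $\alpha$-energy for every $\alpha<d$. This proves (ii). ∎

## 6. Proof of Theorem 1(a), (c) and (d)

Call a system in $\mathbb D$ *closed* if its bridges concatenate into loops. Choose finitely many loops of $\Gamma$ and cut each at two or more times sampled from Lebesgue measure. By the Mecke formula and (1), the resulting measure is a mixture of laws of closed systems, with a positive Lebesgue density for the endpoints. This has two consequences.

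* Almost sure properties of closed systems hold for $\Gamma$, for almost all cut times, all colourings and all rational $w$.
* Almost sure properties of $\Gamma$ hold for closed systems, for almost all endpoints.

Call a window $I$ *regular* if $E(\ell,I)$ satisfies the conclusions of Proposition 7 for every boundary $\ell$. Given $\ell$, choose a rational $w$ in the corresponding complementary component. Give colour $i$ to those arcs of $I_i$ that belong to the cluster of $\ell$. By Lemma 2(ii), the set $E$ of this system is $E(\ell,I)$.

It follows that, almost surely, all windows made of whole loops are regular. It also follows that there is a countable collection of regular windows such that every window is contained, componentwise, in one of them.

We need a deterministic observation.

(∗∗) Let $E^*$ have content measure $M^*$, and let $E\subset E^*$ be compact with $M^*$-null relative boundary. Then $E$ has content measure $M^*|_E$.

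Indeed, near any point off the relative boundary, $E$ coincides with $E^*$ or with the empty set. Small neighbourhoods of the relative boundary have asymptotically small mass, because $M^E_\varepsilon\le M_\varepsilon^{E^*}$.

Let $I\subset I'$ with $I'$ regular, and let $M_{I'}$ be the content measure of $E(\ell,I')$. A point of the relative boundary of $E(\ell_0,I)$ in $E(\ell,I')$ is an endpoint of $\ell_0$, or is visited at a time in some $\overline{I_i'\setminus I_i}$. In the latter case it is the image of an endpoint of $I_i$, or a $(k+1)$-tuple point.

By Theorem A and Proposition 7(ii), all these points form an $M_{I'}$-null set. By (∗∗),
$$E(\ell_0,I)\text{ has content measure }M_{I'}|_{E(\ell_0,I)}.\tag{8}$$

Now let $I$ and $I'$ both be regular. Up to $(k+1)$-tuple points, $E(\ell,I)\cap E(\ell,I')$ is the union over permutations $\sigma$ of the sets $E(\ell,(I_i\cap I'_{\sigma(i)})_i)$. By (8), $M_I$ and $M_{I'}$ agree on each of these sets.

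The measures $M_I$ therefore glue to a $\sigma$-finite measure $\mathfrak m$ on the $k$-tuple points of $\ell$. Parts (a), (c) and (d) follow from (8) and Proposition 7. ∎

We also obtain a weak form of positivity.

**Lemma 8.** *Almost surely, for every boundary $\ell$ and every open $U$ meeting $\ell$, there are disjoint proper time arcs $\alpha_1,\dots,\alpha_k$ with traces in $U$ such that $\operatorname{Cont}(E(\ell,\alpha))>0$.*

*Proof.* Otherwise $\mathfrak m(U)=0$. Apply Proposition 7(iii) to the countable collection of regular windows. The $k$-tuple points of $\ell\cap U$ then have dimension at most $d-v$, which contradicts Theorem A. ∎

## 7. Every contact has positive content

In this section we fix a closed system with exactly one bridge of each non-zero colour. We exclude a null set of endpoints, so that the almost sure properties of $\Gamma$ obtained above hold for it. If $E\neq\emptyset$, the coloured bridges lie in one cluster, and $\ell=\partial O$ is a boundary of that cluster.

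**Proposition 9.** *Almost surely, the support of $M$ is $E$.*

This implies Theorem 1(b). Indeed, choose arcs inside the $I_i$, with typical endpoints, whose interiors contain the given visits. Proposition 9 gives positive mass to every neighbourhood of the given point, so $\mathfrak m(E(\ell_0,I))>0$. The dimension statements then follow from (a) and (d).

### A surgery

**Lemma 10.** *Let $\overline{2B}\subset W$ and $F\in\sigma(\mathcal F_B,O)$. If $\mathbb P(F,\ E\cap B\ne\emptyset)>0$, then $\mathbb P(F,\ M(B)>0)>0$.*

*Proof.* Take a configuration in $F$ with a point $z\in E\cap B$. Let $\Omega=\mathbb C\setminus\overline O$. By the Schoenflies theorem, $z$ has an open neighbourhood $U\subset B$ with $U\cap\Omega$ connected. Take $\alpha_1,\dots,\alpha_k$ from Lemma 8. We will move $\alpha_i$ into the bridge of colour $i$.

*Choice of gaps.* Call a time typical if Lemma 2(iii) holds at it. On a loop of the cluster, the position at a typical time lies in $\Omega$, because small circuits around it lie in $K$. The arcs $\alpha_i$ lie on loops of the cluster by Lemma 2(ii).

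Enlarge each $\alpha_i$ slightly so that its end times are typical, keeping the arcs disjoint and inside $U$. On the bridge of colour $i$, choose a typical time at which it is in $U$, outside all the $\alpha_j$. Such times exist because this bridge visits $z$ and leaves $U$, while the $\alpha_j$ have compact traces in $U$. We may take the positions at these $3k$ times to be distinct.

Surround each of these positions by a *shield*, that is, a small circuit in a soup loop not otherwise involved. Take the closed interiors of the shields to be disjoint and contained in $U\cap\Omega$. Around each of the $3k$ times, delete a short time interval, a *gap*, whose trace lies inside its shield. The gaps are disjoint from each other and from the original arcs $\alpha_i$. The admissible endpoints for the gaps form a set of positive Lebesgue measure.

*Reconnection.* For each $i$, sample three new bridges in $\mathbb D$. Two of them splice the detached arc containing $\alpha_i$ into the gap on the bridge of colour $i$. The third closes the path from which that arc was detached. Each piece takes the colour of the path to which it now belongs.

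With positive probability all new bridges stay in the connected open set $U\cap\Omega$. Assume that they do. We have only replaced subpaths inside $B$ by subpaths inside $B$ with the same endpoints. So the data generating $\mathcal F_B$ are unchanged.

*The set $O$ is unchanged.* By Lemma 2(ii), each old member is contained in $O$ or disjoint from $O$. The modified paths are disjoint from $O$. Hence the new set $K$ avoids $O$.

A path along a finite chain in the old cluster, with endpoints outside the shields, can be rerouted along the shields to avoid the gaps. So all points of the old cluster outside the shields remain in one coloured cluster. Hence the new set $K$ contains $\ell$, and $O$ is unchanged.

The new configuration thus belongs to $F$. Its set $E$ contains $E(\ell,\alpha)$, so it satisfies $M(B)>0$ whenever its content measure exists.

*The surgery is non-singular.* Fix one of the countably many combinatorial patterns of the operation, and weight the gap endpoints by Lebesgue measure in time. By the Mecke formula and (1), the marked configuration has the following measure, up to a constant: Lebesgue measure for the marked positions, one factor $\mu^{\mathbb D}_{p,q}$ for each segment between consecutive marks or endpoints, and an independent soup.

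Integrating out the gaps and sampling the new bridges changes the segment factors and multiplies by a ratio of Green's functions. This ratio is finite almost everywhere. Each marked position is still used exactly once. By (1) again, the result is absolutely continuous with respect to the measure of the original system with the marks arranged in the new pattern.

So the surgery almost never produces a configuration in a given null set. We have shown that a set of inputs of positive measure is mapped into $F\cap\{M(B)>0\}$. This event therefore has positive probability. ∎

### Proof of Proposition 9

**Step 1: a quantitative form of Lemma 10.** For a disc $B$ with $\overline{2eB}\subset W$, put
$$B'=\rho B,\qquad Y_B=O\setminus\overline{2B},\qquad q_B=\mathbb P(M(B')>0\mid\mathcal F_{B'},Y_B).$$
Lemma 10, applied to $B'$ and $F=\{q_B=0\}$, shows that $q_B>0$ almost surely on $\{E\cap B'\ne\emptyset\}$.

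Given $\mathcal F_{B'}$, the set $Y_B$ takes finitely many values $y$, by Lemma 4(i). Let $\delta_B$ be the smallest positive number among
$$\mathbb P(M(B')>0,\ Y_B=y\mid\mathcal F_{B'}),$$
with $\delta_B=1$ if there is none. Then
$$q_B\ge\delta_B\quad\text{almost surely on }\{E\cap B'\neq\emptyset\}.\tag{9}$$

The event $M(B')>0$ says that $\limsup_\varepsilon M_\varepsilon^E(Q)>0$ for some closed rational disc $Q\subset B'$. In this form it makes sense for arbitrary states, and it depends only on $E\cap B'$. So $\delta_B=\delta(x,\mathcal R)$, where $x$ is the state at $B$ with $S=\emptyset$, and $\mathcal R$ is the next remainder.

For fixed $b$ and $\mathcal R$, the number $\delta(x,\mathcal R)$ depends only on the class of $x_1$ and on the partition of the types according to the value of $Y_B$. By Lemma 4 it takes finitely many values as $x$ varies, and all are positive. Lemma 5 therefore applies to $g_n=\mathbf 1\{\delta(x,\mathcal R)<1/n\}$.

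Consequently, for every $\kappa>0$ there is $\delta>0$ with the following property. Call $B$ *bad* if the state at $B$ is alive and $\delta_B<\delta$. This event lies in $\mathcal F_{B'}$, and for every $B$,
$$\mathbb P(B\text{ is bad}\mid\mathcal F_{eB})\le\kappa.\tag{10}$$

**Step 2: every point has many scales that are not bad.** Fix a rational disc $V$ with $\overline V\subset W$. Let $r_j=100^{-j}$. A *level-$j$ disc* is a disc of radius $r_j$ centred on $r_{j+1}\mathbb Z^2$. For $y\in V$, let $B_j(y)$ be a level-$j$ disc with centre nearest to $y$. Then
$$y\in B_j(y)',\qquad \overline{2eB_{j+1}(y)}\subset B_j(y)'.$$

As $y$ ranges over $V$, there are at most $C_0^n$ sequences $(B_j(y))_{n<j\le2n}$, with $C_0$ universal. Along each sequence the $\sigma$-fields are nested. By (10), for large $n$, the probability that some sequence contains at least $n/2$ bad discs is at most $(2C_0\sqrt\kappa)^n$. Fix $\kappa$, and hence $\delta$, so that this tends to zero.

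**Step 3: resampling.** Let $N_j$ be the event that some level-$j$ disc $B\subset V$ satisfies $q_B\ge\delta$ and $M(V\setminus\overline{2B})=0$. The second condition is measurable with respect to $\sigma(\mathcal F_{B'},Y_B)$. Therefore
$$\begin{aligned}\mathbb P(N_j)&\le\delta^{-1}\sum_B\mathbb P\big(M(B')>0,\ M(V\setminus\overline{2B})=0\big)\\&\le C\delta^{-1}\,\mathbb P\big(M|_V\ne0\text{ and its support has diameter at most }4r_j\big).\end{aligned}$$
The second inequality holds because the discs $\overline{2B}$ have bounded overlap. Since $M$ has no atoms, $\mathbb P(N_j)\to0$.

Now suppose that $M(V)=0$ and that there is a point $y\in E\cap V$. For all large $j$ the state at $B_j(y)$ is alive. By (9), $N_j$ occurs whenever $B_j(y)$ is not bad. By Step 2 and Markov's inequality,
$$\mathbb P\big(E\cap V\ne\emptyset,\ M(V)=0\big)\le o(1)+\frac2n\sum_{j=n+1}^{2n}\mathbb P(N_j)\longrightarrow0 .$$
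Taking the union over rational discs $V$ shows that $E$ is contained in the support of $M$. The reverse inclusion is immediate. This proves Proposition 9 and completes the proof of Theorem 1. ∎

The Corollary follows from (a) and (b). Perfectness follows by applying (b) to small portions, since $\mathfrak m$ has no atoms.
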